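\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\haar}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\baselineskip=17pt

\title[Small time limits for free multiplicative convolution]
{Small time limit theorems\\ for free multiplicative convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


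\begin{abstract}
Let $X_t$ have the distribution $\mu^{\boxtimes t}$, where $\mu$ is a $\boxtimes$--infinitely divisible law on $(0,\infty)$.
We show, without moment assumptions, that $\log X_t$ is within Kolmogorov distance $O(\sqrt t)$ of a free additive convolution semigroup.
We deduce that the nondegenerate limits on $(0,\infty)$ of $b(t)X_t^{a(t)}$ as $t\downarrow0$ are exactly the log free stable laws, and we determine their domains of attraction.
This settles a problem of Arizmendi and Hasebe.
Their companion problem on the unit circle has a negative answer:
every mixture of a point mass and the Haar measure is a limit, and no other limit has an atom.
\end{abstract}

\maketitle

\section{Introduction}
In classical probability, the logarithm turns a limit theorem for products into one for sums.
Let $\{X_t\}_{t\ge0}$ be a multiplicative L\'evy process on $(0,\infty)$ with $X_0=1$, and consider the scaling
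\begin{equation}\label{scaling}
b(t)X_t^{a(t)},\qquad a(t)>0,\quad b(t)>0.
\end{equation}
Both for $t\to\infty$ and for $t\downarrow0$, its nondegenerate limit distributions on $(0,\infty)$ are the laws of $e^{Y}$ with $Y$ stable.
For the small time theory, see Doney and Maller \cite{DM02} and Maller and Mason \cite{MM08}.

In free probability, the limit theory of the additive convolution $\boxplus$ runs parallel to the classical one \cite{BP99}.
However, the logarithm does not carry the multiplicative convolution $\boxtimes$ to $\boxplus$.
Let $X_t$ now have the law $\mu^{\boxtimes t}$.
By the work of Tucci \cite{Tu10} and of Haagerup and M\"oller \cite{HM13}, $X_t^{1/t}$ converges in distribution as $t\to\infty$, and the limit determines $\mu$.
So there is no universality at large time.
Sakuma and Yoshida \cite{SY13} obtained a universal limit by mixing the two convolutions.
Their idea is that an additive power shrinks the argument of the $S$--transform.
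If $\mu$ has mean one and variance $\gamma$, and $D_c$ denotes dilation by $c$, then
\begin{equation}\label{SY}
S_{(D_{1/n}(\mu^{\boxplus n}))^{\boxtimes n}}(u)=S_\mu(u/n)^n\longrightarrow e^{-\gamma u}.
\end{equation}

The scaling \eqref{scaling} at small time was studied by Arizmendi and Hasebe \cite{AH18}.
A \emph{log free stable law} is the law of $e^Y$ with $Y$ free stable.
They showed, mostly by computing moments in explicit examples, that the log free stable laws of index $1$ and some of those of index $1<\alpha\le2$ occur as limits.
For unitary processes and integer exponents, they showed that every \emph{wrapped free stable law}, that is, every law of $e^{iY}$ with $Y$ free stable, occurs.
They left two problems open \cite[Section 1.2]{AH18}.
\begin{enumerate}[{\rm (I)}]
\item Are the limit distributions of \eqref{scaling} as $t\downarrow0$ exactly the log free stable laws?
\item In the unitary case, are they exactly the wrapped free stable laws?
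\end{enumerate}
We know of no later progress on either problem.

In this paper, we answer both.
To every $\boxtimes$--infinitely divisible law $\mu$ on $(0,\infty)$ we attach a $\boxplus$--infinitely divisible law $\rho$ such that, in the Kolmogorov distance,
\begin{equation}\label{introbound}
\dK\bigl(\log\mu^{\boxtimes t},\rho^{\boxplus t}\bigr)\le\sqrt{vt}+\kappa t\qquad(t>0),
\end{equation}
with explicit constants $v$ and $\kappa$ (Theorem \ref{comparison}).
The order $\sqrt t$ is attained.
Since this distance is invariant under affine changes of variable, \eqref{introbound} applies to all normalizations at once.
It follows that (I) has a positive answer for nondegenerate limits on $(0,\infty)$.
We also find the limits that charge the origin, and a necessary and sufficient condition for attraction to each log free stable law (Theorem \ref{main}).

The answer to (II) is negative.
Every mixture of a point mass and the Haar measure is a limit.
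Any other limit has no atoms, and it is a wrapped free stable law provided that convergence persists when the exponent is divided by large integers (Theorem \ref{unitary}).
We do not know whether this last proviso can be removed.

The proof of \eqref{introbound} uses a deformation of $\mu$ that resembles the mixed powers of \eqref{SY}, with the reciprocal multiplicative exponent:
\begin{equation}\label{mixed}
\mu_\eps=\bigl(D_\eps(\mu^{\boxplus1/\eps})\bigr)^{\boxtimes\eps},\qquad S_{\mu_\eps}(u)=S_\mu(\eps u)^\eps,\qquad 0<\eps\le1.
\end{equation}
The limit \eqref{SY} retains only the linear term of $\log S_\mu$.
The family \eqref{mixed}, magnified by $x\mapsto\eps^{-1}\log x$, retains all of it:
once the large jumps are removed, it joins $\log\mu$ to the law whose $\mathcal R$--transform is $-\log S_\mu$.
We compute the derivative of the distribution function along this path.

Several ingredients come from earlier work.
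The relation $S=\exp(-\mathcal R)$ is a rewriting of the L\'evy--Khintchine formula of Bercovici and Voiculescu \cite{BV93}, and a similar form appears in \cite{CJ26}.
Differentiating a logarithmic potential in a parameter is a device familiar from \cite{DHK22}.
On the circle we start, as \cite{AH18} does, from the exponential map of Anshelevich and Arizmendi \cite{AA17}.

In Section 2, we recall the transforms and the infinitely divisible laws.
In Section 3, we study the deformation \eqref{mixed} and prove the limit theorems on the half line.
Section 4 treats the limit distributions on the circle.

\section{Preliminaries}
We write $\C^\pm$ for the open upper and lower half planes and $\T$ for the unit circle.
The images of a measure $m$ under $x\mapsto cx$, $\log x$, $e^x$ and $e^{ix}$ are denoted by $D_cm$, $\log m$, $\exp m$ and $\Wr(m)$.
The Kolmogorov distance is
\[
\dK(\mu,\mu')=\sup_{x\in\R}\bigl|\mu((x,\infty))-\mu'((x,\infty))\bigr|.
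\]

\subsection{Transforms and convolutions}
For a nonzero finite measure $m$ on $\R$, put
\[
G_m(z)=\int_\R\frac{m(dx)}{z-x},\qquad F_m(z)=\frac1{G_m(z)},\qquad z\in\C^+.
\]
For a probability measure $\mu$ on $(0,\infty)$, put
\[
\Psi_\mu(z)=\int\frac{xz}{1-xz}\,\mu(dx),\qquad z\in\C\setminus[0,\infty).
\]
This function preserves $\C^+$ and $\C^-$, and it maps $(-\infty,0)$ increasingly onto $(-1,0)$.
The $S$--transform is
\[
S_\mu(u)=\frac{1+u}{u}\,\Psi_\mu^{-1}(u),\qquad -1<u<0.
\]
If $S_{\mu_n}\to S_\mu$ pointwise, then $\Psi_{\mu_n}\to\Psi_\mu$ on $(-\infty,0)$ by monotonicity, and hence locally uniformly on $\C\setminus[0,\infty)$ by Vitali's theorem.
The next proposition collects facts from \cite{BV93} and \cite{BN08}.

\begin{prop}\label{basic}
For probability measures on $(0,\infty)$, we have
\[
S_{\mu_1\boxtimes\mu_2}=S_{\mu_1}S_{\mu_2},\qquad S_{D_c\mu}=\frac1cS_\mu,\qquad
S_{\mu^{\boxplus t}}(u)=\frac1tS_\mu\Bigl(\frac ut\Bigr)\quad(t\ge1),
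\]
and
\begin{equation}\label{contraction}
\dK(\mu_1\boxtimes\mu_2,\mu_1'\boxtimes\mu_2')\le\dK(\mu_1,\mu_1')+\dK(\mu_2,\mu_2').
\end{equation}
\end{prop}

\subsection{Infinitely divisible laws and stable laws}
Let $\cN$ be the set of analytic maps $\varphi:\C^+\to\C^-\cup\R$, extended to $\C^-$ by reflection.
Convergence in $\cN$ means locally uniform convergence.
A sequence in $\cN$ that is bounded at one point, or at points staying in a compact subset of $\C^+$, has a convergent subsequence.
Each $\varphi\in\cN$ has a unique representation
\begin{equation}\label{nev}
\varphi(w)=b_\varphi-\lambda_\varphi w+\int_\R\Bigl(\frac1{w-x}+\frac x{1+x^2}\Bigr)\nu_\varphi(dx),
\end{equation}
where $b_\varphi=\Re\varphi(i)$, $\lambda_\varphi\ge0$, and $(1+x^2)^{-1}\nu_\varphi(dx)$ is a finite measure.
The function
\begin{equation}\label{q}
q_\varphi(y)=-\frac{\Im\varphi(iy)}y=\lambda_\varphi+\int_\R\frac{\nu_\varphi(dx)}{x^2+y^2},\qquad y>0,
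\end{equation}
is nonincreasing.
It tends to $\lambda_\varphi$ as $y\to\infty$, and as $y\downarrow0$ it tends to
\[
r_\varphi=\lambda_\varphi+\int_\R x^{-2}\,\nu_\varphi(dx)\in[0,\infty].
\]
For $z\in\C^+$, the equation
\begin{equation}\label{fixed}
w+\varphi(w)=z
\end{equation}
has at most one solution in $\C^+$.
Indeed, $w\mapsto z-\varphi(w)$ is an analytic self-map of $\C^+$ other than the identity, so it has at most one fixed point.

Let $I^\boxplus$ be the set of $\boxplus$--infinitely divisible laws.
The following descriptions are in \cite[Theorems 5.10 and 6.13]{BV93}, and the continuity statement is in \cite{BNT02}.

\begin{prop}\label{id}
\begin{enumerate}[{\rm (1)}]
\item The laws $\rho\in I^\boxplus$ correspond bijectively to the functions $\varphi\in\cN$ with $\lambda_\varphi=0$, by the requirement that $w=F_\rho(z)$ solve \eqref{fixed}.
Weak convergence in $I^\boxplus$ is equivalent to convergence of $b_\varphi$ together with weak convergence of $(1+x^2)^{-1}\nu_\varphi$.
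\item The $\boxtimes$--infinitely divisible laws $\mu$ on $(0,\infty)$ correspond bijectively to the functions $\varphi\in\cN$ with $\nu_\varphi$ carried by $[-1,\infty)$, by the formula
\[
S_\mu(u)=\exp\bigl(-\varphi(1/u)\bigr),\qquad-1<u<0.
\]
\end{enumerate}
\end{prop}

In (1), $\varphi(w)=\mathcal R_\rho(1/w)$ is the Voiculescu transform of $\rho$, which we call simply its \emph{transform}.
In (2), we call $\varphi$ the \emph{exponent} of $\mu$.
The convolutions $\boxplus$ and $\boxtimes$ add transforms and exponents, respectively.
If $\rho$ has the transform $\varphi$ and $Z_t$ has the law $\rho^{\boxplus t}$, then for real $a\ne0$ and $\beta$ the law of $aZ_t+\beta$ has the transform
\begin{equation}\label{affine}
\phi(w)=ta\,\varphi(w/a)+\beta,\qquad \nu_\phi=ta^2D_a\nu_\varphi,\qquad q_\phi(y)=t\,q_\varphi(y/|a|).
\end{equation}

A law $\sigma\in I^\boxplus$ other than a point mass is \emph{free stable} if $\sigma^{\boxplus s}$ is an increasing affine image of $\sigma$ for every $s>1$.
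By \cite{BV93,BP99}, this means that the measure $\nu_\sigma$ of its transform is either $C\delta_0$, in which case the index is $\alpha=2$, or
\begin{equation}\label{stable}
\nu_\sigma(dx)=C(2-\alpha)\bigl(p1_{\{x>0\}}+(1-p)1_{\{x<0\}}\bigr)|x|^{1-\alpha}dx,
\end{equation}
with $0<\alpha<2$ and $0\le p\le1$.
In both cases $C>0$ and $\nu_\sigma([-x,x])=Cx^{2-\alpha}$.

\section{Limit theorems on the half line}
In this section, we first compare $\log\mu^{\boxtimes t}$ with an additive semigroup.
We then find all the vague limits of additive semigroups, and combine the two results.

\subsection{Deformation of the $S$--transform}
Put $I=[-\frac12,\frac12]$.
Let $\mu$ be a $\boxtimes$--infinitely divisible law on $(0,\infty)$ with exponent $\varphi$, and write $\nu=\nu_\varphi$.
We separate the small jumps from the large ones by writing $\varphi=\varphi^{(1)}+\varphi^{(2)}$, where
\begin{equation}\label{split}
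\varphi^{(1)}(w)=b_1+\int_I\frac{\nu(dx)}{w-x},\qquad
\varphi^{(2)}(w)=-\lambda_\varphi w+\int_{\R\setminus I}\frac{w\,\nu(dx)}{x(w-x)},
\end{equation}
and $b_1$ is a real constant.
Put
\[
v=\nu(I),\qquad \kappa=\lambda_\varphi+\int_{\R\setminus I}x^{-2}\,\nu(dx).
\]
Both numbers are finite.
The function $\varphi^{(2)}$ is analytic in $|w|<\frac12$, and $\varphi^{(2)}(w)=-\kappa w+O(w^2)$.
We call the law $\rho\in I^\boxplus$ with transform $\varphi^{(1)}$ the \emph{additive part} of $\mu$.

\begin{lem}\label{equation}
The function $w(\zeta)=1/\Psi_\mu(e^{-\zeta})$ is analytic in $0<\Im\zeta<2\pi$.
It maps the strip $0<\Im\zeta<\pi$ into $\C^+$ and the line $\Im\zeta=\pi$ into $(-\infty,-1)$, and
\[
\log(1+w(\zeta))+\varphi(w(\zeta))=\zeta,
\]
where the argument of $1+w$ is taken in $(0,2\pi)$.
\end{lem}

\begin{proof}
The mapping properties follow from those of $\Psi_\mu$.
In particular, $w$ takes its values in $\C\setminus[-1,\infty)$, where $\log(1+w)$ and $\varphi(w)$ are analytic.
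On the line $\Im\zeta=\pi$, the definition of $S_\mu$ at $u=1/w$ gives
\[
e^{-\zeta}=\frac u{1+u}S_\mu(u)=\frac{e^{-\varphi(w)}}{1+w}.
\]
As $\varphi(w)$ is real there, the equation holds on this line, and hence on the whole strip.
\end{proof}

\begin{lem}\label{small}
If $\varphi^{(2)}=0$, then for every $\xi\in\R$,
\[
0\le\rho((\xi,\infty))-\mu((e^\xi,\infty))\le\sqrt v.
\]
\end{lem}

\begin{proof}
For $0<\eps\le1$, let $\mu_\eps$ be the law with exponent $\eps\varphi(w/\eps)$.
By Proposition \ref{basic}, this is the mixed power \eqref{mixed}.
Put
\[
w_\eps(\zeta)=\frac1{\eps\Psi_{\mu_\eps}(e^{-\eps\zeta})},\qquad
H_\eps(w)=\frac{\log(1+\eps w)}\eps+\varphi(w).
\]
By Lemma \ref{equation}, we have
\begin{equation}\label{Heps}
H_\eps(w_\eps(\zeta))=\zeta,\qquad0<\Im\zeta\le\pi/\eps.
\end{equation}
We shall follow the function
\[
A_\eps(\zeta)=\int\arg\bigl(1-xe^{-\eps\zeta}\bigr)\,\mu_\eps(dx),
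\]
in which the argument lies in $[0,\pi)$.

\underline{\textbf{Step 1}}
We express $A_\eps$ in terms of $w_\eps$.
Since $\varphi'(w)/w=O(w^{-3})$ at infinity, this function has a primitive $P$ on $\C\setminus I$ that vanishes at infinity, and $P$ is real on $\R\setminus I$.
With the principal logarithm, put
\[
B_\eps(w)=\log\frac{\eps w}{1+\eps w}+P(w),\qquad w\in\C^+\cup(-\infty,-1/\eps).
\]
Then $B_\eps'(w)=H_\eps'(w)/w$.
By \eqref{Heps}, $B_\eps(w_\eps(\zeta))$ is therefore a primitive of $1/w_\eps(\zeta)$.
The function
\[
\int\log\frac{1-xe^{-\eps\zeta}}{1+x}\,\mu_\eps(dx)
\]
is another primitive.
Both are real on the line $\Im\zeta=\pi/\eps$, so
\begin{equation}\label{AB}
A_\eps(\zeta)=\Im B_\eps(w_\eps(\zeta)).
\end{equation}

\underline{\textbf{Step 2}}
We differentiate in $\eps$.
Fix $\zeta=\xi+iy$ with $0<y<\pi$, and write $w=w_\eps(\zeta)\in\C^+$.
Since $S_{\mu_\eps}(u)$ is continuous in $\eps$, so is $w$.
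Differentiating \eqref{Heps} in $\zeta$ shows that $H_\eps'(w)\ne0$.
By the implicit function theorem, $w$ is smooth in $\eps$ and $H_\eps'(w)\,dw/d\eps=-\partial_\eps H_\eps(w)$.
Hence
\[
\frac d{d\eps}B_\eps(w)=\partial_\eps B_\eps(w)-\frac{\partial_\eps H_\eps(w)}w
=\frac{\log(1+\eps w)}{\eps^2w}=\frac1\eps\int_0^1\frac{d\tau}{1+\tau\eps w}.
\]
Taking imaginary parts, we obtain
\begin{equation}\label{derivative}
0\le-\frac{d}{d\eps}A_\eps(\zeta)=\int_0^1\frac{\tau\Im w}{|1+\tau\eps w|^2}\,d\tau\le\theta,
\end{equation}
where
\[
\theta=\int_0^1\frac{\Im w}{|1+\tau\eps w|^2}\,d\tau=\frac{\arg(1+\eps w)}\eps.
\]

\underline{\textbf{Step 3}}
We estimate $\theta$.
The imaginary part of \eqref{Heps} reads
\begin{equation}\label{theta}
\theta=y+\int_I\frac{\Im w}{|w-x|^2}\,\nu(dx).
\end{equation}
If $\Re w\ge-\frac34$, then
\[
\theta\le\Im w\int_0^1\Bigl(1-\frac{3\tau}4\Bigr)^{-2}d\tau=4\Im w.
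\]
Now \eqref{theta} gives $\theta\le y+v/\Im w\le y+4v/\theta$, so $\theta\le y+2\sqrt v$.
If $\Re w<-\frac34$, then $|w-x|^2\ge\frac1{16}+(\Im w)^2\ge\frac12\Im w$ for $x\in I$, so $\theta\le y+2v$.
In both cases,
\begin{equation}\label{thetabound}
\theta\le y+2\max(\sqrt v,v).
\end{equation}

\underline{\textbf{Step 4}}
We let $\eps\downarrow0$.
We have $1+\eps w=\exp(\eps(\zeta-\varphi(w)))$, and $\varphi$ is bounded on $|w|\ge1$.
Thus $w$ stays bounded, and $\eps^{-1}\log(1+\eps w)-w\to0$.
Since $\theta\ge y$, every limit point of $w$ lies in $\C^+$, and it solves $w+\varphi(w)=\zeta$.
Therefore $w\to F_\rho(\zeta)$, and \eqref{AB} gives
\[
A_\eps(\zeta)\longrightarrow\arg F_\rho(\zeta)+\Im P(F_\rho(\zeta))=\int\arg(\zeta-x)\,\rho(dx).
\]
The last equality holds because both sides are imaginary parts of primitives of $G_\rho$, and both tend to $\pi/2$ as $\zeta\to i\infty$.

Integrating \eqref{derivative} over $0<\eps\le1$ and using \eqref{thetabound}, we find
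\[
0\le\int\arg(\zeta-x)\,\rho(dx)-\int\arg(1-xe^{-\zeta})\,\mu(dx)\le y+2\max(\sqrt v,v).
\]
Let $y\downarrow0$.
If $\xi$ is not an atom of $\rho$ or of $\log\mu$, the two integrals tend to $\pi\rho((\xi,\infty))$ and $\pi\mu((e^\xi,\infty))$.
This proves the lower bound, and also the upper bound when $v\le1$.
For $v>1$ the upper bound is trivial.
Right continuity extends both bounds to every $\xi$.
\end{proof}

\begin{lem}\label{large}
If $\varphi^{(1)}=0$, then $\dK(\mu^{\boxtimes t},\delta_1)\le\kappa t$ for every $t>0$.
\end{lem}

\begin{proof}
By \eqref{contraction}, it suffices to treat small $t$.
For such $t$, the function $H(w)=\log(1+w)+t\varphi(w)$, with the principal logarithm, is univalent in $|w|<\frac14$ and its image contains the disc $|\zeta|<\frac1{10}$.
Let $w_t$ be the function of Lemma \ref{equation} for $\mu^{\boxtimes t}$.
As $t\downarrow0$, we have $w_t(\zeta)\to e^\zeta-1$ locally uniformly.
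So, for small $t$, we have $|w_t|<\frac14$ near $\zeta=i/20$.
Thus $w_t$ agrees with $H^{-1}$ there, and hence on the upper half of the disc.
Since $H(0)=0$ and $H'(0)=1-\kappa t$, dominated convergence gives
\[
\mu^{\boxtimes t}(\{1\})=\lim_{y\downarrow0}iy\,\Psi_{\mu^{\boxtimes t}}(e^{-iy})=\lim_{y\downarrow0}\frac{iy}{w_t(iy)}=1-\kappa t.\qedhere
\]
\end{proof}

\begin{thm}\label{comparison}
Let $\mu$ be a $\boxtimes$--infinitely divisible law on $(0,\infty)$, and let $\rho$ be its additive part.
Then for every $t>0$,
\[
\dK\bigl(\log\mu^{\boxtimes t},\rho^{\boxplus t}\bigr)\le\sqrt{vt}+\kappa t.
\]
\end{thm}

\begin{proof}
Let $\mu'$ and $\mu''$ have the exponents $t\varphi^{(1)}$ and $t\varphi^{(2)}$, so that $\mu^{\boxtimes t}=\mu'\boxtimes\mu''$.
By \eqref{contraction} and Lemma \ref{large}, we have $\dK(\mu^{\boxtimes t},\mu')\le\kappa t$.
By Lemma \ref{small}, we have $\dK(\log\mu',\rho^{\boxplus t})\le\sqrt{vt}$.
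\end{proof}

\begin{exa}
The order $\sqrt t$ is attained by the limit law in \eqref{SY} with $\gamma=1$.
Here $\varphi(w)=1/w$, and $\rho$ is the standard semicircle law.
Let $X_t$ have the law $\mu^{\boxtimes t}$.
The formula $S_{X^{-1}}(u)=1/S_X(-1-u)$ of \cite{HS07} shows that $X_t^{-1}$ and $e^tX_t$ have the same law.
So $\log X_t$ is symmetric about $-t/2$, whereas
\[
\rho^{\boxplus t}\bigl((-t/2,\infty)\bigr)=\frac12+(1+o(1))\frac{\sqrt t}{2\pi}.
\]
\end{exa}

\subsection{Vague limits of additive semigroups}
Both on $[0,\infty)$ and on $\T$, a scaling may converge while its logarithm loses mass at infinity.
The coefficient $\lambda_\varphi$ in \eqref{nev} records this loss.

Let $\varphi\in\cN$ and $\lambda=\lambda_\varphi$.
If $\lambda<1$, let $\tilde\rho\in I^\boxplus$ have the transform
\begin{equation}\label{tilde}
\tilde\varphi(w)=\varphi\Bigl(\frac w{1-\lambda}\Bigr)+\frac{\lambda w}{1-\lambda},
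\end{equation}
and put $m_\varphi=(1-\lambda)\tilde\rho$.
Then $w=F_{m_\varphi}(z)$ is the solution of \eqref{fixed}.
If $\lambda\ge1$, put $m_\varphi=0$.
Part (2) of the next lemma is known for $\lambda=0$; see \cite{BV98}.

\begin{lem}\label{vague}
\begin{enumerate}[{\rm (1)}]
\item Let $\rho_n\in I^\boxplus$ have the transforms $\varphi_n$.
Then $\rho_n$ converges vaguely to a nonzero measure if and only if $\varphi_n$ converges to some $\varphi\in\cN$ with $\lambda_\varphi<1$.
In this case the limit is $m_\varphi$.
\item Let $\lambda_\varphi<1$.
If $r_\varphi<1$, then $m_\varphi$ has exactly one atom, of mass $1-r_\varphi$.
Otherwise it has no atom.
\item If $r_\varphi=\lambda_\varphi<1$, then $m_\varphi=(1-\lambda_\varphi)\delta_{b_\varphi}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\rho_n\to m\ne0$ vaguely.
Then $F_{\rho_n}\to F_m$ locally uniformly.
From $\varphi_n(F_{\rho_n}(z))=z-F_{\rho_n}(z)$ we see that $\{\varphi_n\}$ is relatively compact in $\cN$, and that each limit point $\varphi$ satisfies
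\[
F_m(z)+\varphi(F_m(z))=z.
\]
Since $F_m(\C^+)$ is open, this determines $\varphi$.
Putting $z=iy$ and letting $y\to\infty$ gives $1-\lambda_\varphi=m(\R)>0$.
The uniqueness in \eqref{fixed} gives $m=m_\varphi$.

Conversely, let $\varphi_n\to\varphi$ with $\lambda_\varphi<1$.
For a fixed large $y$, the points $z_n=iy+\varphi_n(iy)$ converge in $\C^+$, and $G_{\rho_n}(z_n)=1/(iy)$.
So no vague limit point of $\rho_n$ is zero.
By the first part, each of them equals $m_\varphi$.

(2) Write $r=r_\varphi$.
If $r<\infty$, then for some real $x_1$,
\begin{equation}\label{atzero}
\varphi(w)=x_1-\lambda_\varphi w+\int\frac{w\,\nu_\varphi(dx)}{x(w-x)}=x_1-rw+o(w)
\end{equation}
as $w\to0$ nontangentially, by dominated convergence.
If $r<1$, the point $z=iy+\varphi(iy)=x_1+(1-r)iy+o(y)$ tends to $x_1$ nontangentially as $y\downarrow0$, and $G_{m_\varphi}(z)=1/(iy)$.
Hence $m_\varphi(\{x_1\})=1-r$.

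Conversely, let $m_\varphi(\{x_0\})=c>0$.
Then $w=F_{m_\varphi}(x_0+iy)\sim iy/c$ as $y\downarrow0$.
The imaginary part of \eqref{fixed} gives
\[
\lambda_\varphi+\int\frac{\nu_\varphi(dx)}{|w-x|^2}=1-\frac y{\Im w}\longrightarrow1-c.
\]
By Fatou's lemma, $r\le1-c<1$.
Now \eqref{fixed} and \eqref{atzero} give $x_0=x_1$.

(3) In this case $\nu_\varphi=0$, so $\tilde\varphi$ is the constant $b_\varphi$.
\end{proof}

The following lemma compares the normalizations at the times $t$ and $st$.

\begin{lem}\label{twotimes}
Let $s>0$, $c_n\in\R\setminus\{0\}$ and $d_n\in\R$.
Suppose that, in $\cN$,
\[
\phi_n\to\phi\quad\text{and}\quad sc_n\phi_n(\,\cdot\,/c_n)+d_n\to\psi.
\]
Then at least one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $r_\psi\le s\lambda_\phi$.
\item $\lambda_\psi\ge sr_\phi$.
\item $\psi=sc\,\phi(\,\cdot\,/c)+d$ for some real $c\ne0$ and $d$.
In particular, $r_\psi=sr_\phi$ and $\lambda_\psi=s\lambda_\phi$.
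\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{affine}, we have $q_\psi(y)=\lim_n s\,q_{\phi_n}(y/|c_n|)$.
If $c_n\to0$ along a subsequence, the monotonicity of $q_{\phi_n}$ gives $q_\psi(y)\le sq_\phi(y')$ for all $y,y'>0$, and (a) follows.
If $|c_n|\to\infty$ along a subsequence, the reverse inequality holds for all $y,y'>0$, and (b) follows.
Otherwise a subsequence of $c_n$ tends to some $c\ne0$.
Then $d_n$ converges along it, and (c) holds.
\end{proof}

\begin{prop}\label{additive}
Let $Z_t$ have the law $\rho^{\boxplus t}$, where $\rho\in I^\boxplus$, and let $a(t)\ne0$ and $\beta(t)$ be real.
Suppose that the law of $a(t)Z_t+\beta(t)$ converges vaguely to $m\ne0$ as $t\downarrow0$.
Then $m$ is a free stable law or a multiple of a point mass.
\end{prop}

\begin{proof}
By Lemma \ref{vague}, the transforms $\phi_t$ of these laws converge to some $\phi$ with $m=m_\phi$.
If $r_\phi=\lambda_\phi$, then $m$ is a multiple of a point mass.
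Assume that $r_\phi>\lambda_\phi$.
For $s>1$, the function $\phi_{st}$ has the form $sc\,\phi_t(\,\cdot\,/c)+d$ with $c=a(st)/a(t)$.
So Lemma \ref{twotimes} applies with $\psi=\phi$, and alternative (b) is impossible.

If $\lambda_\phi>0$, then (c) is impossible too.
Hence $r_\phi\le s\lambda_\phi$ for every $s>1$, which is a contradiction.
Therefore $\lambda_\phi=0$.
Now (a) is impossible, and (c) holds for every $s>1$.
Applying (c) twice with $\sqrt s$ in place of $s$, we may take $c>0$.
Thus $m$ is free stable.
\end{proof}

\subsection{Limit theorems}
We now solve Problem (I).
For a $\boxtimes$--infinitely divisible law $\mu$ on $(0,\infty)$ with exponent $\varphi$, let $X_t$ have the law $\mu^{\boxtimes t}$, and put
\[
V(x)=\nu_\varphi([-x,x]\cap I),\qquad V_+(x)=\nu_\varphi((0,x]\cap I).
\]

\begin{thm}\label{main}
\begin{enumerate}[{\rm (1)}]
\item A probability measure $\omega$ on $[0,\infty)$ is the limit distribution of $b(t)X_t^{a(t)}$ as $t\downarrow0$, for some $\mu$ and some $a(t),b(t)>0$, if and only if $\omega$ is a log free stable law or
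\[
\omega=(1-\lambda)\delta_c+\lambda\delta_0,\qquad c>0,\quad0\le\lambda\le1.
\]
In particular, the nondegenerate limits on $(0,\infty)$ are exactly the log free stable laws.
\item Fix $\mu$, and let $\sigma$ be free stable with index $\alpha$, transform $\varphi_\sigma$, and parameters $C,p$ as in Section 2.2.
Then $b(t)X_t^{a(t)}$ converges to $\exp\sigma$ for some $a(t),b(t)>0$ if and only if $V$ is positive and
\begin{equation}\label{RV}
\lim_{y\downarrow0}\frac{V(xy)}{V(y)}=x^{2-\alpha}\quad(x>0),\qquad
\lim_{y\downarrow0}\frac{V_+(y)}{V(y)}=p,
\end{equation}
where the second condition is omitted for $\alpha=2$.
In this case one may take any $a(t)$ with $ta(t)^2V(1/a(t))\to C$, and
\[
\log b(t)=\Re\varphi_\sigma(i)-ta(t)\Re\varphi\bigl(i/a(t)\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho$ be the additive part of $\mu$, and let $Z_t$ have the law $\rho^{\boxplus t}$.
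By Theorem \ref{comparison}, the distribution functions of
\begin{equation}\label{transfer}
\log\bigl(b(t)X_t^{a(t)}\bigr)\quad\text{and}\quad a(t)Z_t+\log b(t)
\end{equation}
differ uniformly by $O(\sqrt t)$, whatever $a$ and $b$ are.

We prove (2) first.
Put $\nu_t=ta(t)^2D_{a(t)}(\nu_\varphi|_I)$.
By \eqref{transfer}, \eqref{affine} and Proposition \ref{id}, convergence to $\exp\sigma$ for a suitable $b(t)$ is equivalent to
\begin{equation}\label{nuconv}
(1+x^2)^{-1}\nu_t\longrightarrow(1+x^2)^{-1}\nu_\sigma\quad\text{weakly}.
\end{equation}
The rest is the classical argument with regular variation.

Assume \eqref{nuconv}, and put $a_n=a(1/n)$.
Then
\begin{equation}\label{Vconv}
n^{-1}a_n^2V(x/a_n)\to Cx^{2-\alpha},\qquad n^{-1}q_{\varphi^{(1)}}(x/a_n)\to q_{\varphi_\sigma}(x)
\end{equation}
for all $x>0$.
Since $V$ is bounded, $a_n\to\infty$.
Since $q_{\varphi^{(1)}}$ is monotone and $q_{\varphi_\sigma}$ is strictly decreasing, the second limit forces $a_{n+1}/a_n\to1$.
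So every small $y$ can be written as $(1+o(1))/a_n$ with $n$ large.
The first condition in \eqref{RV} now follows from \eqref{Vconv} and the monotonicity of $V$.
For $\alpha<2$ we also have $n^{-1}a_n^2V_+(x/a_n)\to Cpx^{2-\alpha}$, and the second condition follows in the same way.

Conversely, assume \eqref{RV}.
The function $a^2V(1/a)$ varies regularly at infinity with index $\alpha>0$.
Hence there is $a(t)$ with $ta(t)^2V(1/a(t))\to C$, and any such function tends to infinity.
By \eqref{RV}, $\nu_t\to\nu_\sigma$ vaguely.
Potter's bound \cite[Theorem 1.5.6]{BGT87} gives $\nu_t([-x,x])\le C'x^{2-\alpha/2}$ for all $x\ge1$ and small $t$.
So the measures $(1+x^2)^{-1}\nu_t$ are tight, and \eqref{nuconv} follows.
The stated choice of $b(t)$ makes the constant term in \eqref{nev} converge to $\Re\varphi_\sigma(i)$, because $ta\,\varphi^{(2)}(i/a)=O(t)$.

We turn to (1).
Suppose that $\omega\ne\delta_0$ is a limit.
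By \eqref{transfer}, the law of $a(t)Z_t+\log b(t)$ converges vaguely to the image under $\log$ of $\omega|_{(0,\infty)}$.
Proposition \ref{additive} shows that $\omega$ is one of the listed laws.

Each law $\exp\sigma$ occurs, by (2) applied with $\nu_\varphi=\nu_\sigma|_I$.
Point masses occur with $\mu=\delta_1$.
Finally, let $0<\lambda<1$, and take the exponent
\begin{equation}\label{slow}
\varphi(w)=\int_{-1/2}^0\frac{xw}{w-x}\,\frac{dx}{|x|}=-w\log\Bigl(1+\frac1{2w}\Bigr).
\end{equation}
Here $\varphi=\varphi^{(1)}$.
The law $\rho^{\boxplus t}$ is a weak limit of compound free Poisson laws with negative jumps, so $Z_t\le0$.
For $a(t)=\lceil e^{\lambda/t}\rceil$, we have
\begin{equation}\label{slowlimit}
ta(t)\,\varphi\bigl(w/a(t)\bigr)=-tw\log\Bigl(1+\frac{a(t)}{2w}\Bigr)\longrightarrow-\lambda w.
\end{equation}
By Lemma \ref{vague}, the law of $a(t)Z_t$ converges vaguely to $(1-\lambda)\delta_0$, and the remaining mass escapes to $-\infty$.
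By \eqref{transfer}, $cX_t^{a(t)}$ converges to $(1-\lambda)\delta_c+\lambda\delta_0$.
\end{proof}

\begin{exa}
The standard free Poisson law has $S_\mu(u)=1/(1+u)$, so $\nu_\varphi$ is the Lebesgue measure on $[-1,0]$.
Thus $\alpha=1$ and $p=0$.
This is the case in which Arizmendi and Hasebe \cite{AH18} found the Dykema--Haagerup distribution as the limit.

For $0<\alpha<1$, take $S_\mu(u)=\exp(-(-u)^{\alpha-1})$.
The exponent $\varphi(w)=(-w)^{1-\alpha}$ is also the transform of a positive free stable law $\sigma$, and Theorem \ref{main} gives
\[
X_t^{\,t^{-1/\alpha}}\longrightarrow\exp\sigma\quad\text{in distribution}.
\]
\end{exa}

Along sequences of times, we obtain versions of the theorems of Khintchine and Doeblin.

\begin{cor}
The limit distributions on $(0,\infty)$ of $b_nX_{t_n}^{a_n}$, where $t_n\to0$ and $a_n,b_n>0$, are exactly the laws $\exp\sigma$ with $\sigma\in I^\boxplus$.
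There is a single $\mu$ for which all of them occur.
\end{cor}

\begin{proof}
Every limit has this form, by \eqref{transfer} and because $I^\boxplus$ is weakly closed.
For the converse, choose finite measures $\nu_k$ with compact support in $\R\setminus\{0\}$, such that every finite measure on $\R$ is the weak limit of a subsequence of $(1+x^2)^{-1}\nu_k$.
Put $r_k=\int x^{-2}\nu_k(dx)$.
Inductively, choose $t_k\le1/k$ with $t_k\sum_{j<k}r_j/t_j\le1/k$.
Then choose $a_k$ so large that
\[
\nu^{(k)}=t_k^{-1}a_k^{-2}D_{1/a_k}\nu_k
\]
is carried by $I$, has mass at most $2^{-k}$, and satisfies $t_ja_j^2\nu^{(k)}(I)\le2^{-k}$ for $j<k$.
Let $\nu_\varphi=\sum_k\nu^{(k)}$.
The positive measure $t_ka_k^2D_{a_k}\nu_\varphi-\nu_k$ gives the function $(1+x^2)^{-1}$ an integral of at most $1/k+2^{-k}$.
The claim follows from Proposition \ref{id} and \eqref{transfer}.
\end{proof}

\section{Limit distributions on the unit circle}
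Let $\{\mu_t\}_{t\ge0}$ be a weakly continuous $\boxtimes$--semigroup on $\T$ with $\mu_0=\delta_1$, and let $U_t$ have the law $\mu_t$.
We consider the scaling
\begin{equation}\label{uscaling}
b(t)U_t^{a(t)},\qquad a(t)\in\Z,\quad b(t)\in\T.
\end{equation}
We use the following result of Anshelevich and Arizmendi \cite{AA17}; see also \cite{AH18}.
These papers use the map $x\mapsto e^{-ix}$, which differs from ours by a reflection.

\begin{prop}\label{wrap}
The semigroups $\{\mu_t\}$ above are exactly the families $\{\Wr(\rho^{\boxplus t})\}$, where $\rho\in I^\boxplus$ has a $2\pi$--periodic transform.
\end{prop}

\subsection{Fourier transforms of the vague limits}
For a finite measure $m$ on $\R$, put $\widehat m(\xi)=\int e^{-i\xi x}m(dx)$.
The next formula shows that the mass which a sequence in $I^\boxplus$ loses at infinity through the term $-\lambda w$ becomes uniformly distributed on the circle.

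\begin{lem}\label{fourier}
For every $\varphi\in\cN$ and $\xi,y>0$,
\begin{equation}\label{contour}
\widehat{m_\varphi}(\xi)=-\frac1{2\pi\xi}\int_{\R+iy}e^{-i\xi(w+\varphi(w))}\,\frac{dw}{w^2}.
\end{equation}
Consequently, if $\rho_n\in I^\boxplus$ have the transforms $\varphi_n$ and $\haar$ is the Haar probability measure on $\T$, then the following hold.
\begin{enumerate}[{\rm (1)}]
\item If $\varphi_n\to\varphi$ in $\cN$, then $\Wr(\rho_n)\to\Wr(m_\varphi)+\min(\lambda_\varphi,1)\haar$.
\item If $\Im\varphi_n(i)\to-\infty$, then $\Wr(\rho_n)\to\haar$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda=\lambda_\varphi$.
The integrand is bounded by $e^{\xi(1-\lambda)\Im w}|w|^{-2}$.
So the integral does not depend on $y$, and it is continuous in $\varphi\in\cN$.

Suppose first that $\lambda=0$ and that $\nu_\varphi$ has compact support.
Then $\varphi$ and $G=G_{m_\varphi}$ are analytic at infinity, and $G(w+\varphi(w))=1/w$ there.
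Integrating by parts on a large positively oriented circle, and then substituting $z=w+\varphi(w)$, we get
\[
\widehat{m_\varphi}(\xi)=\frac1{2\pi i}\oint e^{-i\xi z}G(z)\,dz
=\frac1{2\pi\xi}\oint e^{-i\xi(w+\varphi(w))}\,\frac{dw}{w^2}.
\]
The integrand is $O(|w|^{-2})$ at infinity in $\Im w\le y$.
Hence the circle can be opened into the line $\R+iy$, traversed from right to left.
This gives \eqref{contour}.

For general $\varphi$ with $\lambda=0$, we restrict $\nu_\varphi$ to $[-n,n]$ and let $n\to\infty$.
For $0<\lambda<1$, the substitution $w'=(1-\lambda)w$ reduces \eqref{contour} to the formula for the function $\tilde\varphi$ of \eqref{tilde}.
For $\lambda\ge1$, letting $y\to\infty$ shows that the integral vanishes.

In (1), we obtain $\widehat{\rho_n}(k)\to\widehat{m_\varphi}(k)$ for all integers $k\ge1$.
These numbers determine the limiting probability measure on $\T$.
In (2), Harnack's inequality gives $\Im\varphi_n\to-\infty$ pointwise, so $\widehat{\rho_n}(k)\to0$ by dominated convergence.
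\end{proof}

\subsection{On the limit distributions}
For $c\in\T$ and $0\le\lambda\le1$, put
\[
\omega_{c,\lambda}=(1-\lambda)\delta_c+\lambda\haar.
\]
The following theorem solves Problem (II).
The occurrence of the wrapped free stable laws in (3) is due to \cite{AH18}.

\begin{thm}\label{unitary}
\begin{enumerate}[{\rm (1)}]
\item There is a semigroup for which every $\omega_{c,\lambda}$ is a limit distribution of \eqref{uscaling} as $t\downarrow0$.
For $0<\lambda<1$, this law is neither a point mass nor a wrapped free stable law.
\item Let $\omega$ be a limit distribution of \eqref{uscaling} as $t\downarrow0$ which is not of the form $\omega_{c,\lambda}$.
Then $\omega$ has no atom.
Moreover, let $\rho$ be as in Proposition \ref{wrap}, and let $Z_t$ have the law $\rho^{\boxplus t}$.
For a suitable real $\beta(t)$, the laws of $a(t)Z_t+\beta(t)$ are tight as $t\downarrow0$, and each of their limit points $\sigma$ belongs to $I^\boxplus$ and satisfies $\Wr(\sigma)=\omega$.
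\item In the situation of {\rm (2)}, suppose that for infinitely many $k\in\N$ there are $b_k(t)\in\T$ such that $b_k(t)U_t^{\lfloor a(t)/k\rfloor}$ converges in distribution as $t\downarrow0$.
Then $\omega$ is a wrapped free stable law.
Conversely, every wrapped free stable law is the limit of a scaling \eqref{uscaling} with this property.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with a construction.
Given $\varphi(w)=b_1+\int_I(w-x)^{-1}\nu(dx)$, put
\[
\varphi^\circ(w)=b^\circ+\frac12\int_I\cot\Bigl(\frac{w-x}2\Bigr)\,\nu(dx).
\]
This is a $2\pi$--periodic element of $\cN$ with $\lambda_{\varphi^\circ}=0$, so it defines a semigroup on $\T$.
The difference $\varphi^\circ-\varphi$ is analytic near $0$ and real at $0$, and we choose $b^\circ\in\R$ so that it vanishes at $0$.
Then, as $a\to\infty$,
\begin{equation}\label{periodize}
ta\,\varphi^\circ(w/a)-ta\,\varphi(w/a)=O(t)
\end{equation}
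locally uniformly in $w$.

(1) Apply the construction to \eqref{slow}.
For $0<\lambda\le1$, take $a(t)=\lceil e^{\lambda/t}\rceil$.
By \eqref{slowlimit}, \eqref{periodize} and Lemma \ref{fourier}, $cU_t^{a(t)}$ converges to $\omega_{c,\lambda}$.
For $\lambda=0$, take $a(t)=1$.
A free stable law has $r_\varphi=\infty$, so by Lemma \ref{vague} neither it nor its wrapping has an atom.

(2) Let $\omega$ be as stated.
We have $|a(t)|\to\infty$, since otherwise $\omega$ would be a point mass.
Let $\phi_t$ be the transform of the law of $a(t)Z_t+\beta(t)$, where $\beta(t)$ is chosen so that
\[
e^{i\beta(t)}=b(t),\qquad0\le\Re\phi_t(i)<2\pi.
\]
The wrapping of this law is the law of \eqref{uscaling}.
Since $\omega\ne\haar$, Lemma \ref{fourier} shows that $\phi_t(i)$ stays bounded as $t\downarrow0$.
So every sequence $\phi_{t_n}$ with $t_n\to0$ has a convergent subsequence.
Let $K\subset\cN$ be the set of all these limits.
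By Lemma \ref{fourier} again,
\begin{equation}\label{K}
\lambda_\phi<1\quad\text{and}\quad\omega=\Wr(m_\phi)+\lambda_\phi\haar\qquad\text{for all }\phi\in K.
\end{equation}
Let $\phi=\lim\phi_{t_n}\in K$ and $s>1$.
Along a subsequence, $\phi_{st_n}$ converges to some $\psi\in K$, and Lemma \ref{twotimes} applies to the pair $\phi,\psi$.

Suppose that $\omega$ has an atom.
By \eqref{K} and Lemma \ref{vague}, it has exactly one, of mass $1-r$ say, and $r_\phi=r$ for all $\phi\in K$.
We have $0<r<1$, since $\omega$ is not a point mass.
Alternatives (b) and (c) would each give $r_\psi\ge sr>r$.
Hence (a) holds for every $s>1$, and so $r_\phi=\lambda_\phi$.
By Lemma \ref{vague} and \eqref{K}, $\omega=\omega_{c,r}$ for some $c$, contrary to our assumption.

Thus $\omega$ has no atom, and $r_\phi\ge1$ for all $\phi\in K$.
Suppose that $\lambda_\phi>0$ for some $\phi\in K$, and take $1<s<1/\lambda_\phi$.
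Alternative (a) would give $r_\psi<1$, and (b) would give $\lambda_\psi>1$.
Hence (c) holds, so $\lambda_\psi=s\lambda_\phi$.
By \eqref{K} applied to $\psi$, we get $\omega\ge s\lambda_\phi\haar$.
Letting $s\uparrow1/\lambda_\phi$ gives $\omega=\haar$, a contradiction.
Therefore $\lambda_\phi=0$ on $K$.
The remaining assertions follow from Lemma \ref{vague} and \eqref{K}.

(3) Let $\sigma$ and $\sigma'$ be two limit points in (2).
Since $\lfloor a(t)/k\rfloor/a(t)\to1/k$, the limit of $b_k(t)U_t^{\lfloor a(t)/k\rfloor}$ is a rotation of $\Wr(D_{1/k}\sigma)$, and also of $\Wr(D_{1/k}\sigma')$.
So, for infinitely many $k$, there is $d_k\in[-\pi k,\pi k]$ such that $\sigma'$ and the translate of $\sigma$ by $d_k$ have the same image in $\R/2\pi k\Z$.

Choose $R$ such that both $\sigma$ and $\sigma'$ give $[-R,R]$ a mass greater than $\frac12$.
Then $[-R,R]$ and $[-R,R]+d_k$ intersect modulo $2\pi k$, and hence $|d_k|\le2R$.
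Pass to a subsequence along which $d_k\to d$.
Integrating the $2\pi k$--periodic extension of a continuous function with compact support, and letting $k\to\infty$, we see that $\sigma'$ is the translate of $\sigma$ by $d$.

All the limit points are therefore translates of one another.
After replacing $\beta(t)$ by $\beta(t)-\Re\phi_t(i)$, they coincide, and so $a(t)Z_t+\beta(t)$ converges in distribution.
Its limit has no atom, so it is free stable by Proposition \ref{additive}.
Hence $\omega$ is a wrapped free stable law.

For the converse, let $\sigma$ be free stable, and apply the construction above with $\nu=\nu_\sigma|_I$.
In the proof of Theorem \ref{main}(2), we may take $a(t)$ to be an integer, since $V$ varies regularly.
By \eqref{periodize}, $a(t)Z_t+\beta(t)$ then converges to $\sigma$ for a suitable $\beta(t)$.
Consequently, for each $k\ge1$, a suitable rotation of $U_t^{\lfloor a(t)/k\rfloor}$ converges to $\Wr(D_{1/k}\sigma)$.
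\end{proof}

\subsection{Concluding remark}
Theorem \ref{main} gives the complete list of limits on $[0,\infty)$.
On the circle, Theorem \ref{unitary} gives the complete list of the limits with an atom, and of the limits that satisfy the hypothesis in its part (3).
That hypothesis is used only to show that the limit points in part (2), which all have the same wrapping, are translates of one another.
We have not been able to remove it.
Is every limit of \eqref{uscaling} either some $\omega_{c,\lambda}$ or a wrapped free stable law?

\end{document}
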